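\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\oE}{\overline E}

\title{The mean exit time of random walks and rough isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how much a rough isometry can change the mean exit time
of a random walk from a ball. If a graph has volume doubling and mean exit
time of order $R^\beta$, then on every roughly isometric graph the mean exit
time lies, up to constants, between $R^\beta/(\log R)^{\beta-1}$ and
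$R^\beta\log R$. Whenever $2\le\beta<\alpha$, both bounds are attained on a
graph of bounded degree and uniform volume growth $R^\alpha$. So the walk
dimension is stable, while the exit time estimate and the time comparison
principle are not. The mean value inequality is also shown to be unstable.
\end{abstract}

\section{Introduction}

The subject of this paper is the mean exit time $E(x,R)$ of a random walk from
the ball $B(x,R)$ of a weighted graph. It is the value at $x$ of the solution of
\begin{equation}
(I-P)u=1\ \text{ in }B(x,R),\qquad u=0\ \text{ outside }B(x,R).
\end{equation}
On $\mathbb Z^d$ one has $E(x,R)\simeq R^2$, and this survives any change of
the edge weights by bounded factors (cf.\ Delmotte \cite{De}). On fractal
graphs the volume and the mean exit time typically obey
\begin{equation}
(\mathbf V_\alpha)\quad V(x,R)\simeq R^\alpha,\qquad\qquad
(\mathbf E_\beta)\quad E(x,R)\simeq R^\beta
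\end{equation}
for all $x$ and $R\ge1$. Barlow \cite{B} showed that every pair with
$2\le\beta\le\alpha+1$ occurs.

The mean exit time is a basic input of heat kernel theory. By Grigor'yan and
Telcs \cite{GT}, two-sided sub-Gaussian estimates amount to volume doubling,
$(E_\beta)$ and the elliptic Harnack inequality. Telcs \cite{T} replaced
$(E_\beta)$ by the time comparison principle $(TC)$, which only compares nearby
balls. He obtained upper estimates from $(TC)$, volume doubling and the mean
value inequality $(MV)$.

One wants to know which of these conditions are stable, that is, preserved by
rough isometries. For the volume conditions this is immediate. The two-sided
estimate is stable by Barlow, Bass \cite{BB} and Hambly, Kumagai \cite{HK}
(see Eriksson-Bique \cite{EB} for a simpler characterization). The upper
estimate for diffusions is stable by Andres and Barlow \cite{AB}, and the
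elliptic Harnack inequality by Barlow and Murugan \cite{BM}. These theorems
carry $(E_\beta)$ from one space to another only in the company of a Harnack or
a Faber--Krahn inequality. To our knowledge it has remained open whether
$(E_\beta)$ itself is stable, even under $(V_\alpha)$, and the same holds for
$(TC)$ and $(MV)$.

We show that none of the three is stable, and we find the exact size of the
possible change of the exit time. If a graph has volume doubling and
$(E_\beta)$, then the mean exit time $E'$ of a roughly isometric graph satisfies
\begin{equation}\label{main}
c\,\frac{R^\beta}{(\log R)^{\beta-1}}\le E'(x',R)\le C\,R^\beta\log R ,
\qquad R\ge2,
\end{equation}
and for every $\beta\ge2$ both sides are attained. The lower bound rests on
the idea of \cite{T}: time comparison controls the crossing of a chain of small
balls, with no uniformity in space, and an exponential weight turns this into
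an off-diagonal estimate. Here the weight is built from one walk and applied to
the other. This costs a power of $R$, which a chain of about $\log R$ balls
repays. The examples use chains of that same length.

\section{Preliminaries}

Throughout, $\Gamma$ is an infinite connected graph with weights
$\mu_{x,y}=\mu_{y,x}>0$ on its edges. We put
\[
\mu(x)=\sum_{y\sim x}\mu_{x,y},\qquad P(x,y)=\frac{\mu_{x,y}}{\mu(x)},
\]
and $X_t$, $t=0,1,\dots$, is the walk with transition matrix $P$.

\begin{condition}
Every weighted graph below satisfies $(\mathbf p_0)$: for some $p_0>0$ we have
$P(x,y)\ge p_0$ whenever $x\sim y$.
\end{condition}

So degrees are bounded, and the weights of vertices and edges at bounded
distance from each other are comparable. With $d$ the graph distance, let
$B(x,R)=\{y:d(x,y)<R\}$ and $V(x,R)=\mu(B(x,R))$. The exit time from $B$ is
$T_B$, and
\begin{equation}\label{Ebar}
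E(x,R)=\mathbb E_xT_{B(x,R)},\qquad
\oE(x,R)=\max_y\mathbb E_yT_{B(x,R)}\le\max_{y\in B(x,R)}E(y,2R).
\end{equation}
We write $|\nabla f|(x)=\max_{y\sim x}|f(x)-f(y)|$ and
\[
\|f\|^2=\sum_xf(x)^2\mu(x),\qquad
\cE(f)=\sum_{\{x,y\}}\mu_{x,y}(f(x)-f(y))^2 .
\]
The minimum of $\cE(f)/\|f\|^2$ over $f$ supported in $B$ is $\lambda(B)$.
The constants $c,C>0$ may change from line to line, and $\simeq$ means equality
up to such constants.

\begin{definition}
Volume doubling $(\mathbf{VD})$ means $V(x,2R)\le CV(x,R)$ for all $x$ and
$R>0$. Polynomial growth $(\mathbf{PG})$ means $V(x,R)\le\mu(x)R^C$ for all $x$
and $R\ge2$.
\end{definition}

\begin{definition}
The time comparison principle $(\mathbf{TC})$ means
$E(x,2R)\le C_TE(y,R)$ for all $x$, $R>0$ and $y\in B(x,R)$.
\end{definition}

By iteration, $(VD)$ implies $(PG)$, and $(TC)$ implies $E(x,R)\le R^C$ for
$R\ge2$. By \eqref{Ebar}, $(TC)$ also gives $\oE(x,R)\le C_TE(x,R)$.

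\begin{definition}
The mean value inequality $(\mathbf{MV})$ means that for all $x$, $R>0$ and all
$u\ge0$ with $Pu=u$ in $B(x,R)$,
\[
u(x)\le\frac C{V(x,R)}\sum_{y\in B(x,R)}u(y)\mu(y).
\]
\end{definition}

\begin{definition}
A map $\Phi:\Gamma'\to\Gamma$ is a rough isometry between $(\Gamma',\mu')$ and
$(\Gamma,\mu)$ if $\mu(\Phi x')\simeq\mu'(x')$ and there are
$\Psi:\Gamma\to\Gamma'$ and $A\ge1$ such that $\Phi,\Psi$ are $A$-Lipschitz and
$\Phi\Psi,\Psi\Phi$ move every vertex by at most $A$.
\end{definition}

For graphs this is equivalent to the usual definition. A change of the weights
by bounded factors is a special case. Primed symbols refer to $(\Gamma',\mu')$.
The next two lemmas are standard.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $f$ has finite support and $g\ge0$ is positive on it, then
$\cE(f)\ge\sum f^2(1-Pg/g)\mu$.
\item[(b)] $\mathbb P_x\big(T_{B(x,R)}>\frac12E(x,R)\big)\ge E(x,R)/(2\oE(x,R))$.
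\item[(c)] $\lambda(B(x,R))\ge1/\oE(x,R)$. Under $(VD)$ and $(TC)$,
$\lambda(B(x,R))\simeq1/E(x,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), sum $2f(x)f(y)\le f(x)^2g(y)/g(x)+f(y)^2g(x)/g(y)$ against
$\mu_{x,y}$. The Markov property gives $E\le t+\mathbb P_x(T>t)\oE$, and (b)
follows. For (c), use (a) with $g(y)=\mathbb E_yT_{B(x,R)}$. For the converse
bound, $\cE(g)=\sum g\mu$, so $\lambda\le V(x,R)/\sum g\mu$ by Cauchy--Schwarz.
On $B(x,R/2)$ we have $g(y)\ge E(y,R/2)\ge E(x,R)/C_T$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\Phi$ be a rough isometry. For $f$ of finite support on $\Gamma'$ put
$f^*(y)=\max\{|f(y')|:d(y,\Phi y')\le A\}$. Then $\|f^*\|\simeq\|f\|$ and
$\cE(f^*)\le C\cE'(f)$.
\end{lemma}

\begin{proof}
The points $y'$ in the maximum include $\Psi y$ and lie within bounded distance
of it. Hence $f^*(y)$ and $|\nabla f^*|(y)$ are at most $C$ times the maxima of
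$|f|$ and of $|\nabla f|$ on $B'(\Psi y,C)$. Also $f^*(\Phi y')\ge|f(y')|$.
Square and sum, using that $\Phi,\Psi$ are boundedly many to one and preserve
vertex weights up to constants.
\end{proof}

\section{Upper and lower estimates}

In this section $\Phi:\Gamma'\to\Gamma$ is a rough isometry and $x=\Phi x'$.
The first theorem is stated in the local framework of \cite{T}. Under
$(E_\beta)$ it reduces to \eqref{main}.

\begin{theorem}\label{tlog}
If $(\Gamma,\mu)$ satisfies $(PG)$ and $(TC)$, then for all $x'$ and $R\ge2$
\[
c\log R\min_{y\in B(x,R)}E\Big(y,\frac R{\log R}\Big)\le E'(x',R)
\le CE(x,R)\log R .
\]
\end{theorem}

The invariance of the walk dimension needs no comparison principle.

\begin{theorem}\label{tdim}
If $(\Gamma,\mu)$ satisfies $(PG)$ and $\log E(x,R)/\log R\to\beta$ uniformly
in $x$ as $R\to\infty$, then the same is true of $(\Gamma',\mu')$.
\end{theorem}

Both are consequences of the following statement.

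\begin{proposition}\label{core}
Assume $(PG)$. There is $C_1$ such that the following hold for $R\ge C_1$.
\begin{enumerate}
\item[(a)] $E'(x',R)\le C_1\oE(x,2AR)\log R$.
\item[(b)] Let $r\ge1$ be an integer, $\tau\ge1$ and $0<\delta\le1$. Suppose that
$E(y,r)\ge\max\{\tau,\delta\oE(y,r)\}$ for all $y\in B(x,R)$, and that
$\delta R/r\ge C_1\log(R\tau)$. Then $E'(x',R)\ge\tau\log R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B'=B'(x',R)$. Since $V'(x',R)\le CV(x,AR)$, the graph $\Gamma'$ satisfies
$(PG)$ too.

(a) If $f$ is supported in $B'$, then $f^*$ is supported in $B(x,2AR)$. So
$\lambda'(B')\ge c/\oE(x,2AR)$ by the two lemmas. The restriction of $P'$ to
$B'$ is self-adjoint with non-negative entries, so its norm is
$1-\lambda'(B')$. Therefore
\[
\mathbb P'_{x'}(T_{B'}>t)\le
\min\big\{1,(\mu'(B')/\mu'(x'))^{1/2}e^{-t\lambda'(B')}\big\},
\]
and we sum over $t$.

(b) \emph{The chain of balls.} Let $s=1/\tau$, let $H$ be the hitting time of
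$x$ in $\Gamma$, and put
\[
\varphi(y)=\mathbb E_y(1+s)^{-H},\qquad \psi=-\log\varphi,\qquad
\psi'=\psi\circ\Phi .
\]
Since $(1+s)^\tau\ge2$, Lemma \ref{basic}(b) gives for $z\in B(x,R)$
\[
\mathbb E_z(1+s)^{-T_{B(z,r)}}\le1-\tfrac\delta2(1-2^{-1/2})\le e^{-\delta/8}.
\]
Let $k=\lfloor R/(2Ar)\rfloor$. A walk which reaches $x$ from distance at least
$kr$ hits the spheres of radii $kr,(k-1)r,\dots,0$ in turn. Between two such
hits it leaves the ball of radius $r$ around the first one. By the strong
Markov property, $\psi(y)\ge\ell:=\delta k/8$ if $d(x,y)\ge kr$. For
$y'\notin B'$ we have $d(x,\Phi y')\ge R/A-2\ge kr$. Thus
\[
\psi'(x')=0,\qquad \psi'\ge\ell\ \text{ outside }B'.
\]

\emph{A stable inequality.} We have $P\varphi\le(1+s)\varphi$ everywhere, so
$|\nabla\psi|\le C$ by $(p_0)$. For $g=\sqrt\varphi$ the identity
$2t=1+t^2-(t-1)^2$ yields
\[
2\frac{Pg(y)}{g(y)}\le2+s-\sum_zP(y,z)\Big(\frac{g(z)}{g(y)}-1\Big)^2
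\le2+s-c|\nabla\psi|^2(y).
\]
By Lemma \ref{basic}(a), $\sum|\nabla\psi|^2f^2\mu\le C(\cE(f)+s\|f\|^2)$ for
all $f$ of finite support on $\Gamma$. Moreover
$|\nabla\psi'|(y')\le A\max\{|\nabla\psi|(y):d(y,\Phi y')\le A\}$. So for $f$
of finite support on $\Gamma'$, Lemma \ref{transfer} gives
\begin{equation}\label{hardy}
\sum|\nabla\psi'|^2f^2\mu'\le C\sum|\nabla\psi|^2(f^*)^2\mu
\le C\big(\cE'(f)+s\|f\|^2\big).
\end{equation}

\emph{The exponential weight.} The function
$v(y)=\mathbb E'_y(1+s)^{-T_{B'}}$ satisfies $0\le v\le1$, and $P'v=(1+s)v$ in
$B'$. For $0<\theta\le1$ let $\eta=e^{\theta(\ell-\psi')_+}-1$ and $f=\eta v$.
Both vanish outside $B'$. Testing the equation with $\eta^2v$ gives
\[
\cE'(f)+s\|f\|^2=\sum_{\{y,z\}}\mu'_{y,z}v(y)v(z)(\eta(y)-\eta(z))^2 .
\]
As $|\nabla\psi'|\le C$, for $y\sim z$ we have
\[
|\eta(y)-\eta(z)|\le C\theta|\psi'(y)-\psi'(z)|\min\{1+\eta(y),1+\eta(z)\}.
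\]
Also $(1+\eta)^2v^2\le2+2f^2$, and only edges meeting $B'$ contribute. Hence
\[
\cE'(f)+s\|f\|^2\le C\theta^2\sum|\nabla\psi'|^2f^2\mu'+C\mu'(B').
\]
For a small constant $\theta$ the sum on the right is absorbed by
\eqref{hardy}. Then $s\mu'(x')f(x')^2\le C\mu'(B')$, so
$e^{\theta\ell}v(x')\le1+f(x')\le(R\tau)^C$. By Jensen's inequality
$v(x')\ge e^{-sE'(x',R)}$. We conclude that
\[
E'(x',R)\ge\tau\big(\theta\ell-C\log(R\tau)\big),
\]
which is at least $\tau\log R$ if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tlog} and \ref{tdim}]
Bounded $R$ are covered by $(p_0)$. The upper bounds follow from (a) and
\eqref{Ebar}. For the lower bounds use (b) with
$\tau=\min_{y\in B(x,R)}E(y,r)\le R^C$. In Theorem \ref{tlog} take
$\delta=1/C_T$ and $r=\lfloor R/(C_2\log R)\rfloor$ with $C_2$ large; then
$E(y,r)\ge cE(y,R/\log R)$ by $(TC)$. In Theorem \ref{tdim} take
$r=\lfloor R^{1-\varepsilon}\rfloor$ and $\delta=R^{-\varepsilon/2}$, and let
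$\varepsilon\to0$ after $R\to\infty$.
\end{proof}

\section{Instability of the mean exit time}

This section shows that both logarithmic factors in \eqref{main} are needed.

\begin{theorem}\label{tex}
Let $2\le\beta<\alpha$. There are a graph $\Gamma$ of bounded degree, an
integer $K$ and weights $\mu'$ with values in $\{1,K\}$ such that
\begin{enumerate}
\item with unit weights, $\Gamma$ satisfies $(V_\alpha)$ and $(E_\beta)$, and
hence $(TC)$;
\item $E'(x,R)\le CR^\beta/(\log R)^{\beta-1}$ along a sequence of balls with
$R\to\infty$;
\item $E'(x,R)\ge cR^\beta\log R$ along another such sequence;
\item $(\Gamma,\mu')$ does not satisfy $(TC)$.
\end{enumerate}
\end{theorem}

All our examples are of the following kind.

\begin{definition}
Let $G$ be a graph and $W$ a set of labels. For each $z\in G$ let $\equiv_z$ be
an equivalence relation on $W$, with classes of uniformly bounded size. The
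\textbf{glued graph} consists of one copy of $G$ for each label, with $(z,w)$
and $(z,w')$ identified if $w\equiv_zw'$. Its edges are the pairs $(e,w)$, where
$e$ is an edge of $G$.
\end{definition}

The walk on a glued graph is represented by a chain $(Z_t,W_t)$. From $(z,w)$
it moves to $(z',w')$, where $z'\sim z$ and $w'\equiv_zw$, with probability
proportional to the weight of $(\{z,z'\},w')$. If the weights do not depend on
the label, then $Z$ is the random walk on $G$, and given $Z$ each new label is
uniform in the class of the old one.

\subsection{The base tree}

Choose integers $2\le N_k\le N$ and $2\le M_k\le M$ with
\[
N_1\cdots N_k\simeq2^{(\beta-1)k},\qquad
Q_k:=M_1\cdots M_k\simeq2^{(\alpha-\beta+1)k}.
\]
A \emph{$0$-cell} is an edge, and its ends are its \emph{terminals}. A
\emph{$k$-cell} consists of $N_k$ copies of a $(k-1)$-cell, joined at one
terminal of each. The common vertex is its \emph{centre}, and the free terminals
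of two of the copies are its terminals. Let $G$ be the union of an increasing
sequence of $k$-cells, $k\ge0$, with a common terminal. Let $\cV_k$ be the set
of terminals of all $k$-cells of $G$, so that $\cV_k\subset\cV_{k-1}$.

The following facts are immediate by induction. The graph $G$ is a tree with
degrees at most $N$. The terminals of a $k$-cell are at distance $2^k$, and
distinct points of $\cV_k$ are at least this far apart. The centre of a
$k$-cell lies in $\cV_{k-1}\setminus\cV_k$ and is within $2^{k-1}$ of the whole
cell. A ball of radius $2^{k-1}$ contains at most one point of $\cV_k$ and is
covered by $N$ cells of level $k$. In particular $G$ satisfies $(V_{\beta-1})$.

\begin{lemma}\label{tree}
For any weights on $G$ with values in $[1,C_0]$ we have
$E(z,R)\simeq\oE(z,R)\simeq R^\beta$ and
$\mathbb P_z(T_{B(z,R)}\ge cR^\beta)\ge c$ for $R\ge1$. The constants depend on
the weights only through $C_0$.
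\end{lemma}

\begin{proof}
The Green function $g$ of $B(z,R)$ is bounded by the resistance to the
complement, hence by $CR$. So $\oE(z,R)\le CR^\beta$. Let $R\ge4$ and
$R/8<2^k\le R/4$. Take the function which is $1$ on a $k$-cell containing $z$,
falls linearly to $0$ between the terminals of each adjacent $k$-cell, and is
constant along all other edges. Its energy is at most $C/R$, so $g(z,z)\ge cR$.
Being the potential of a unit current, $g(z,\cdot)$ is $1$-Lipschitz. Hence
$E(z,R)=\sum_yg(z,y)\mu(y)\ge cR^\beta$. The last claim follows from
Lemma \ref{basic}(b).
\end{proof}

\subsection{The graph and the weights}

The labels are the sequences $w=(w_1,w_2,\dots)$ of \emph{digits}
$0\le w_i<M_i$ with finitely many non-zero terms. The first gluing rule is
\begin{enumerate}
\item[(I)] If $z$ is the centre of a $k$-cell and $w_1=\dots=w_{k-1}=0$, then
$w\equiv_zw'$ for all $w'$ which differ from $w$ only in digit $k$.
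\end{enumerate}
This rule provides short paths, but for large $k$ the walk seldom finds them.

Fix $K=40N$ and integers $p,a$ with $2^p>K$ and
$(\alpha-\beta)a\ge\beta(2p+1)+2$. For each even $L\ge2$ put
\[
m=aL,\qquad l=m+2pL,\qquad n=l+L+1,
\]
and select two $n$-cells, called \emph{fast} and \emph{slow}. All selected
cells, for all $L$, are to be disjoint. In a selected cell $D$ with centre
$y_0$ we define \emph{nodes}, all in $\cV_l$, and \emph{successors} $v^+$.
\begin{itemize}
\item If $D$ is fast, the nodes are the points of $\cV_l\cap D$. Fix a terminal
$o$ of $D$. For $v\ne o$, $v^+$ is the next node on the path from $v$ to $o$.
\item If $D$ is slow, the nodes are $y_0$ and the points $y_{\pm i}$,
$1\le i\le L$, on the path between the terminals, at distance $2^{n-1-i}$ from
one or the other terminal. For $v\neq y_0$, $v^+$ is the next node towards $y_0$.
\end{itemize}
In both cases $v$ and $v^+$ are the terminals of a cell, which we call a
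\emph{link}. The links make the nodes into a tree, and $|v|$ denotes the number
of links between $v$ and $y_0$. The lengths of two links at the same node
differ at most by the factor $2$.

Call $(w_1,\dots,w_m)$ the \emph{head} of $w$. Cut the digits $m+1,\dots,l$
into $2L$ consecutive blocks of length $p$, called \emph{letters}. They form the
\emph{word} $\xi=(\xi_1,\dots,\xi_{2L})$ of $w$. A word has \emph{depth} $h$ if
its first $h$ letters are non-zero and the others are zero; some words have no
depth. A \emph{family of depth $h$}, $0\le h<2L$, consists of a word of depth
$h$, the \emph{parent}, and its \emph{children}, obtained by changing letter
$h+1$. There are between $K$ and $M^p-1$ children. Distinct families whose
depths have the same parity are disjoint. The second gluing rule is
\begin{enumerate}
\item[(II)] If $v$ is a node, then $w\equiv_vw'$ whenever $w,w'$ have non-zero
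head, agree outside their words, and their words lie in one family whose depth
has the parity of $|v|$.
\end{enumerate}
At a node, rule (I) concerns only labels with zero head. So the two rules
define equivalence relations with classes of size at most $M^p$. Let $\Gamma$
be the glued graph. Its degrees are bounded. It has no multiple edges, since at
one end of an edge of $G$ only digit $1$ can change, and at the other end it
cannot.

Finally, $\mu'(e,w)=K$ if $e$ lies in the link from a node $v$ to $v^+$ and the
word of $w$ has a depth of parity opposite to that of $|v|$. All other edges
have $\mu'=1$.

\subsection{The unit weights}

\begin{proof}[Proof of Theorem \ref{tex}, part 1]
A \emph{$k$-box} is the set of all $(z,w)$ with $z$ in a given $k$-cell and
with given digits of index greater than $k$. It has about
$N_1\cdots N_kQ_k\simeq2^{\alpha k}$ vertices. From $(z,w)$ we can visit the
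centres of nested cells of levels $1,\dots,k$ around $z$, and use (I) to set
digits $1,\dots,k$ to zero in turn. This takes fewer than $2^k$ steps. So a
$k$-box has diameter less than $2^{k+1}$, and $\Gamma$ is connected.

Let $U$ be the set of vertices which can be reached from $x=(z,w)$ by paths
lying over $B_G(z,2^{k-1})$. We claim that $U$ is covered by $NM^{2p+1}$ boxes
of level $k$. It suffices to find $2p+1$ positions outside which no digit of
index greater than $k$ changes along such paths.

Such digits change only over $\cV_k$, hence over at most one point $v$ of the
ball. Rule (I) at $v$ changes one fixed digit. If $v$ is a node, this digit lies
beyond the word, and we must also consider (II). Let $t(\xi)$ be the index of
the last non-zero letter, with $t(0)=0$. Let $j(\xi)$ be that one of
$t(\xi),t(\xi)+1$ whose parity is opposite to that of $|v|$. Rule (II) at $v$
changes only letter $j(\xi)$, and it preserves $j(\xi)$. Let $i$ be the number
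of letters which contain a digit of index at most $k$. A change of such digits
preserves $J=\max\{j(\xi),i+1\}$. So $J$ is constant along our paths, and the
digits of index greater than $k$ changed by (II) lie in letters $i$ and $J$.
This proves the claim.

Now $B(x,2^{k-1})\subset U$, while $B(x,2^{k+1})$ contains a $k$-box. This
gives $(V_\alpha)$. Since $U$ is connected, the claim also shows that
$U\subset B(x,C2^k)$. The projection to $G$ is $1$-Lipschitz and takes the
simple random walk to the simple random walk. Therefore
\[
E(x,R)\le E_G(z,R),\qquad E(x,C2^k)\ge E_G(z,2^{k-1}),
\]
and $(E_\beta)$ follows from Lemma \ref{tree}.
\end{proof}

\subsection{The perturbed weights}

Fix a selected cell $D$. Start the $\mu'$-walk over $y_0$, with a uniformly
distributed head, a fixed word of depth $L$ and all further digits zero. Put
$\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which
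$Z$ is at a node other than $v_j:=Z_{\sigma_j}$. The time from $\sigma_j$ to
$\sigma_{j+1}$ is \emph{stage $j$}. Up to time $\sigma_L$ the path of $Z$ stays
in $D$.

We compare the walk, up to time $\sigma_L$, with an \emph{ideal chain}. In it,
rule (I) is dropped over $\cV_m$, and rule (II) is applied whatever the head.
The two chains can be coupled so that they agree up to the first time $\zeta$
at which $Z\in\cV_m$ and the head is zero.

\begin{lemma}\label{ideal}
For the ideal chain and $j<L$, the following hold given the past at $\sigma_j$.
\begin{enumerate}
\item[(a)] During stage $j$, $Z$ is a random walk on $G$ with weights in
$[1,KM^p]$.
\item[(b)] If $v_j^+$ is defined, then $v_{j+1}=v_j^+$ with probability at
least $9/10$.
\end{enumerate}
Moreover $\mathbb P(\zeta<\sigma_L)\le C2^{-L}$.
\end{lemma}

\begin{proof}
At time $\sigma_j$ the word belongs to a family which is glued at $v_j$ and has
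depth within $j$ of $L$. This follows by induction: the parity of $|v_j|$
alternates, so a child at one node is a parent at the next, and conversely.

During the stage the word changes only over $v_j$, and only within this family.
For a fixed word, $\mu'$ is constant on each link at $v_j$, and it is $1$ on the
other branches of $G$ at $v_j$. So $Z$ is the walk on $G$ whose weights are the
sums of $\mu'$ over the family. This is (a).

The stage ends by crossing a link, chosen with probability proportional to its
weight divided by its length. Let $b\ge K$ be the number of children. The link
to $v_j^+$ has weight at least $Kb$. On the other links only the parent can
have weight $K$, so their weights are at most $b+K\le2b$. One of them is chosen
with probability at most $2N\cdot2b/(Kb)=1/10$. This is (b).

The weights do not depend on the head. Over $\cV_m$ the head neither changes
nor affects the move. Elsewhere the word is unchanged and the head is resampled
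uniformly in its class. Hence $(Z,\xi)$ is a Markov chain, and given its whole
path the head is uniform at every time. By (a) and the resistance bound for the
Green function, the mean number of visits to a given point of $D$ in one stage
is at most $C2^n$. There are at most $C2^{(\beta-1)(n-m)}$ points in
$\cV_m\cap D$. By the choice of $a$,
\[
\mathbb P(\zeta<\sigma_L)\le\frac{CL\,2^n\,2^{(\beta-1)(n-m)}}{Q_m}
\le CL\,2^{\beta(n-m)-(\alpha-\beta)m}\le CL\,4^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tex}, parts 2--4]
Let $T$ be the exit time of the $\mu'$-walk from $B(X_0,R)$. Its mean is an
average of values $E'(x,R)$, so it suffices to estimate $\mathbb ET$.

\emph{The fast cell.} Let $r=2^l$ and $R=Lr/2$, so that $\log R\simeq L$. Each
stage of the ideal chain changes the distance to $o$ by $\pm r$, and decreases
it with probability at least $9/10$. By the Azuma--Hoeffding inequality,
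$d(y_0,v_L)\ge R$ with probability at least $1-e^{-cL}$. So
$\sigma=\min\{\sigma_L,\zeta\}$ satisfies $\mathbb P(T>\sigma)\le Ce^{-cL}$.
A stage stays within distance $r$ of its initial node, so
$\mathbb E\sigma\le CLr^\beta$ by Lemma \ref{tree}. After time $\sigma$ we use
$\oE'(x,R)\le CR^\beta\log R$, which follows from part 1, Theorem \ref{tlog}
and \eqref{Ebar}. We obtain
\[
\mathbb ET\le CLr^\beta+Ce^{-cL}R^\beta\log R
\le C\frac{R^\beta}{(\log R)^{\beta-1}} .
\]

\emph{The slow cell.} Let $R=2^{n+2}$, so again $\log R\simeq L$. Up to time
$\sigma_L$ the ideal chain stays in one $n$-box. Hence $T\ge\sigma_L$ on
$\{\zeta\ge\sigma_L\}$. The increment of $|v_j|$ is $1$ if $v_j=y_0$, and
otherwise its conditional mean is at most $-4/5$. Since $|v_L|\ge0$, the mean
number of $j<L$ with $v_j=y_0$ is at least $4L/9$. A stage which starts at
$y_0$ must cover the distance $2^{n-2}$. By Lemma \ref{tree} it lasts at least
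$cR^\beta$ with conditional probability at least $c$. The number $Y\le L$ of
such long stages thus has mean at least $cL$. For large $L$,
\[
\mathbb ET\ge cR^\beta\big(\mathbb EY-L\,\mathbb P(\zeta<\sigma_L)\big)
\ge cR^\beta\log R .
\]

Finally, if $\mu'$ satisfied $(TC)$, Lemma \ref{basic}(c) would give
\[
E'(x,R)\simeq1/\lambda'(B(x,R))\simeq1/\lambda(B(x,R))\simeq R^\beta ,
\]
contrary to part 3.
\end{proof}

\begin{remark}
Weights can be avoided. Replace each edge by as many parallel paths of length
two as its weight. From an old vertex, the mean exit time for the radius $2R$
is then four times the old one for the integer radius $R$. So the same
instability occurs for simple random walks on two roughly isometric graphs of
bounded degree.
\end{remark}

\begin{remark}
The assumption $\alpha>\beta$ is what makes $\zeta<\sigma_L$ unlikely. We do not
decide here for which pairs with $\alpha\le\beta$ the logarithms can be removed.
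\end{remark}

\section{Instability of the mean value inequality}

The elliptic Harnack inequality implies $(MV)$ and is stable. The weaker
condition behaves differently.

\begin{theorem}\label{tmv}
There is a weighted graph $(\Gamma,\mu)$ with $(VD)$ and $(MV)$, and there are
weights $\mu\le\mu'\le2^{24}\mu$, such that $(MV)$ fails on $(\Gamma,\mu')$.
\end{theorem}

\begin{proof}
\emph{The graph.} We glue copies of $\mathbb Z$. The labels are the $0$--$1$
sequences of finite support. If $z$ is an odd multiple of $2^{i-1}$, then digit
$i$ is \emph{free} at $z$: labels which differ only in this digit are
equivalent there. Nothing is glued over $0$.

For each $q=16,32,64,\dots$ put $n=2^q$ and $s=n^{2n}=2^m$. Choose points
$z_h=z_0+hs$, $0\le h\le n$, where $z_0$ is a positive multiple of $ns$ and the
intervals $[z_0,z_n]$ for different $q$ are disjoint. On the \emph{stretch}
$[z_h,z_{h+1}]$, with midpoint $a_h$, let
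\[
g(z)=\min\{1,(n^{2h}+2|z-a_h|)/s\},
\]
and let $g=1$ outside all stretches. Every edge over $\{z,z+1\}$ gets the weight
$\mu=g(z)^2$. Neighbouring values of $g$ differ at most by the factor $3$, so
$(p_0)$ holds. The resistance of stretch $h$ is
\begin{equation}\label{res}
\rho_h=\sum_{z_h\le z<z_{h+1}}g(z)^{-2}\simeq s^2n^{-2h}.
\end{equation}

The measure $\omega(I)=\sum_Ig^2$ is doubling on $\mathbb Z$. Indeed, the mean
of $g^2$ on an interval $I$ is at least $c\max_{3I}g^2$. If $3I$ lies in one
stretch, this is read off from the formula. Otherwise each stretch meeting $I$
either has length at most $C|I|$ or has $g\ge1/2$ on its part in $I$, and then
$g\ge c$ on half of $I$.

\emph{Doubling and the mean value inequality for $\mu$.} Let $x=(z,w)$, $k\ge0$
and $I=[z-2^{k+1},z+2^{k+1}]$. The digits which are free somewhere in $I$ are
the first $k$ and at most five others. Let $W_I$ be the set of labels which
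agree with $w$ in all remaining digits, and let $U$ be the image of
$I\times W_I$ in $\Gamma$. One passage through $I$ allows all free digits to be
set at will. Hence
\[
B(x,2^{k+1})\subset U\subset B(x,2^{k+4}),\qquad\mu(U)\simeq2^k\omega(I),
\]
and $(VD)$ follows.

Let $u\ge0$ be harmonic in $B(x,R)$, where $2^{k+4}\le R<2^{k+5}$. Put
$F(y)=2^{-k}\sum_{w'\in W_I}u(y,w')$. Let $y_-$ and $y_+$ minimize $F$ on the
first and on the last quarter of $I$. Stop the walk from $x$ when $Z$ hits
$\{y_-,y_+\}$. By then $Z$ has departed from $2^k$ consecutive integers. So,
given $Z$, the first $k$ digits of the final label are uniform. It follows that
\[
u(x)\le F(y_-)+F(y_+)\le\frac C{\omega(I)}\sum_{y\in I}F(y)g(y)^2
\le\frac C{V(x,R)}\sum_Uu\mu .
\]
For $R<16$, $(MV)$ is a consequence of $(p_0)$.

\emph{The perturbation.} Fix $q$, and call the digits $m+1,\dots,m+q$ the word
of a label. At each $z_h$, $0<h<n$, one digit of the word is free. At the other
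points of $[z_0,z_n]$ none is. Choose $q$ \emph{codewords} in $\{0,1\}^q$ at
mutual Hamming distance $q/2$, for instance the rows of a Walsh--Hadamard
matrix. A word is \emph{near} the codeword $\gamma$ if its distance from
$\gamma$ is less than $q/4$. It is near at most one codeword. On stretch $h$,
$0<h<n$, multiply the weight of an edge by $K=2^{24}$ if its word is near some
$\gamma$ and agrees with $\gamma$ in the digit free at $z_h$. Doing this for all
$q$ defines $\mu'$.

Let $x_\gamma$ be the vertex over $z_{n/2}$ with word $\gamma$ and all other
digits zero. Watch the $\mu'$-walk from $x_\gamma$ as it crosses whole
stretches. From $z_h$ it chooses a direction and one of two words, with
probability proportional to the factor $1$ or $K$ divided by the resistance of
the stretch. By \eqref{res}, the probability that one of the first $n/2$
crossings goes to the left is at most $CK/n$.

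Consider a crossing to the right which starts with a word within $q/8$ of
$\gamma$. Both available words are near $\gamma$. So the free digit is set
differently from $\gamma$ with probability $1/(K+1)$, whatever the past. We may
generate these errors by independent trials. At any moment the wrong digits
come from a fixed set of at most $q$ trials, namely the latest one for each
digit. The probability that their number exceeds $q/8$ after one of these
crossings is therefore at most
\[
n\,2^qK^{-q/8}=2^{-q}.
\]

Let $u_\gamma(x)$ be the probability that the $\mu'$-walk from $x$, stopped when
$Z$ leaves $(z_0,z_n)$, ends over $z_n$ with a word near $\gamma$. We have shown
that $u_\gamma(x_\gamma)\ge1/2$ for large $q$, and clearly
$\sum_\gamma u_\gamma\le1$. The function $u_\gamma$ is $\mu'$-harmonic in
$B(x_\gamma,R)$ with $R=ns/2$. The points $x_\gamma$ are within $4R$ of each
other. If $(MV)$ held for $\mu'$, then with $B=B(x_{\gamma_0},5R)$ for a fixed
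codeword $\gamma_0$, volume doubling would give
\[
\frac q2\le\sum_\gamma u_\gamma(x_\gamma)
\le\frac C{\mu'(B)}\sum_{y\in B}\sum_\gamma u_\gamma(y)\mu'(y)\le C .
\]
This is false for large $q$.
\end{proof}

The proofs draw on several earlier works besides \cite{T}. The upper bound in
\eqref{main} is the usual spectral argument. The exponential weight follows
Agmon \cite{Ag} and Davies \cite{D}, and Andres and Barlow \cite{AB} already
built cutoff functions from resolvents and derived Davies--Gaffney bounds from
them. Gluing copies of a line or a tree goes back to Laakso \cite{La} and
Barlow \cite{B}. That bounded changes of weights can steer a walk on a
branching graph is the mechanism behind the instability of the Liouville
property, due to Lyons \cite{Ly} and Benjamini \cite{Be}. Ding, Peres
\cite{DP} and Hermon, Peres \cite{HP} used it to change mixing times of finite
graphs by logarithmic factors, and Barlow and Perkins \cite{BP} found
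logarithmically superdiffusive walks in $\mathbb Z^d$. These are the closest
examples known to us. The new point in Theorem \ref{tex} is that the mechanism
fits inside a graph whose volume and exit time are regular at every point and
every scale. Keeping a word by repeated noisy correction, as in
Theorem \ref{tmv}, is an idea of von Neumann \cite{vN}. For a different recent
counterexample on upper estimates, in which the Faber--Krahn and capacity
bounds hold but the generalized capacity condition fails, see Gao, Song, Yu and
Zhang \cite{GSYZ}.

\end{document}
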